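\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\cs}{\check S}
\newcommand{\kgb}{\kappa_G^{\rm b}}
\newcommand{\ksb}{\kappa_\Sigma^{\rm b}}
\newcommand{\T}{\operatorname{T}}
\newcommand{\PU}{\operatorname{PU}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title[Injectivity radius of weakly maximal representations]{On the injectivity radius of\\ weakly maximal representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weakly maximal representations of surface groups with non-zero Toledo invariant are known to be discrete and injective. We prove that the translation lengths of their non-peripheral elements are bounded away from zero, that their limit set maps equivariantly onto the circle, and that no pseudo-Anosov mapping class fixes them. These results hold whenever the bounded K\"ahler class lies in an explicit open cone, and discreteness and injectivity already follow from one strict triangle inequality. We also determine exactly which Toledo invariants occur.
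\end{abstract}
\maketitle

\section{Introduction}

Let $\Sigma$ be a compact connected oriented surface with $\chi(\Sigma)<0$, boundary being allowed, and let $G$ be a Lie group of Hermitian type with real rank $r$ and symmetric space $\mathcal X$. A representation $\rho:\pi_1(\Sigma)\to G$ pulls the bounded K\"ahler class back to a vector $\rho^*(\kgb)$ in the Banach space ${\rm H}^2_{\rm b}(\pi_1(\Sigma),\RR)$. A recurring problem in higher Teichm\"uller theory is to read the geometry of $\rho$ from this vector.

Maximal representations are the model case. They are discrete and injective \cite{BIW10}, and for closed $\Sigma$ their translation lengths are comparable to hyperbolic lengths \cite{BILW,HS}. The larger class of \emph{weakly maximal} representations was introduced by Wienhard \cite{W} and developed by Ben Simon, Burger, Hartnick, Iozzi and Wienhard \cite{BBHIW}. By \cite[Proposition~3.2]{BBHIW} it is described by the equation
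\begin{equation}\label{eq:wm}
\rho^*(\kgb)=\lambda\,\ksb,\qquad\lambda=\T(\rho)/|\chi(\Sigma)|\geq0,
\end{equation}
where $\ksb$ is the bounded fundamental class and $\T$ is the Toledo invariant. We normalize so that $\|\kgb\|=r/2$ and $\|\ksb\|=1/2$. The main results of \cite{BBHIW} are that $\rho$ is discrete and injective if $\lambda\neq0$, and that $\lambda\in\ell_G^{-1}\ZZ$ for some integer $\ell_G$ depending on $G$. An order-theoretic characterization is given in \cite{BBHIW2}.

As far as we know, no metric property stronger than discreteness has been established for this class. Kleinian surface groups show how much room this leaves: they can have accidental parabolics, have arbitrarily short geodesics, or be invariant under a pseudo-Anosov map. Here we exclude all three phenomena.

\subsection{Structure Theorems}
For $g\in G$ let $\ell(g)=\inf_{x\in\mathcal X}d(x,gx)$. An element of $\pi_1(\Sigma)$ is \emph{non-peripheral} if it is non-trivial and not conjugate into a boundary subgroup. A mapping class \emph{fixes} $\rho$ if it preserves the $G$-conjugacy class of $\rho$. A \emph{multitwist} is a product, possibly empty, of powers of Dehn twists along disjoint curves.

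\begin{thm}\label{thm:main}
Let $\rho:\pi_1(\Sigma)\to G$ be weakly maximal with $\T(\rho)\neq0$.
\begin{enumerate}
\item There is $\varepsilon=\varepsilon(\rho)>0$ such that $\ell(\rho(\gamma))\geq\varepsilon$ for all non-peripheral $\gamma$. In particular, if $\Sigma$ is closed, the manifold $\rho(\pi_1(\Sigma))\backslash\mathcal X$ has positive injectivity radius.
\item Every mapping class that fixes $\rho$ has a power which is a multitwist.
\item The ratio $\T(\rho)/|\chi(\Sigma)|$ belongs to $\{1,\dots,r\}$, and each of these values occurs.
\end{enumerate}
\end{thm}

Assertion (3) says that $\ell_G=1$ for every $G$. For the other assertions, and for discreteness, the equality \eqref{eq:wm} can be replaced by an inequality.

\begin{defi}
A representation $\rho$ is \emph{unbalanced} if for some $t\in\RR$
\[
\|\rho^*(\kgb)-t\ksb\|<\|\rho^*(\kgb)\|+\|t\ksb\|,
\]
and it is \emph{definite} if for some $t>0$
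\[
\|\rho^*(\kgb)-t\ksb\|<\|t\ksb\|.
\]
\end{defi}

Weakly maximal representations with $\T(\rho)\ne0$ are definite, and definite representations are unbalanced.

\begin{thm}[Discreteness Criterion]\label{thm:discrete}
Every unbalanced representation is injective with discrete image.
\end{thm}

Thus a representation that is not injective, or not discrete, realizes equality in the triangle inequality for every $t$. For closed $\Sigma$ and $G=\PU(1,1)$ the criterion is also necessary.

Fix a finite area hyperbolization of the interior of $\Sigma$, so that $\Gamma:=\pi_1(\Sigma)$ acts on the circle $\partial\DD$. As in \cite{BBHIW}, a finite index subgroup $\Gamma_0<\Gamma$ maps Zariski densely to a Hermitian quotient $H$ of the identity component of the Zariski closure of $\rho(\Gamma)$; see \S~\ref{subsec:quotient}. Let $\Lambda$ be the limit set of $\Gamma_0$ in the Shilov boundary of $H$. For Zariski dense $\rho$, this is simply the limit set of $\rho(\Gamma)$ in the Shilov boundary of $G$.

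\begin{thm}\label{thm:definite}
If $\rho$ is definite, there is a unique continuous $\Gamma_0$-equivariant map $\pi:\Lambda\to\partial\DD$, and it is onto. Moreover, assertions (1) and (2) of Theorem~\ref{thm:main} hold for $\rho$.
\end{thm}

\begin{rem}
Theorems~\ref{thm:discrete} and~\ref{thm:definite} hold, with the same proofs, for any class in ${\rm H}^2_{\rm cb}(G,\RR)$ in place of $\kgb$. In contrast with \cite[\S~4]{BBHIW}, neither the class nor the Toledo invariant has to be rational.
\end{rem}

\subsection{Comparison with Earlier Work and Other Classes}
Let $\Sigma$ be closed and $G$ of tube type. Limits of Shilov-Anosov representations with positive Toledo invariant are weakly maximal \cite[\S~8]{BBHIW}, so by Theorem~\ref{thm:main} they never acquire an accidental parabolic. Whether all weakly maximal representations are limits of Shilov-Anosov ones is left open in \cite[\S~9.5]{BBHIW}; a parity argument shows that they are not (\S~\ref{subsec:values}). Definite representations form a strictly larger class, for which the tube type conclusion of \cite[Theorem~1.6]{BBHIW} fails (\S~\ref{subsec:su23}).

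We do not prove that weakly maximal representations of closed surface groups with $\T(\rho)\ne0$ are quasi-isometric embeddings. We obtain a linear bound on translation lengths only when $\lambda\geq r-1$ (Remark~\ref{rem:large}).

Our main tool is the essential graph of a measurable boundary map, which was used for maximal representations in \cite{BILW,BIW10}. There it is controlled by monotonicity; here we have only the sign of a cocycle and Zariski density. Theorem~\ref{thm:discrete} has a precedent in degree three, where Farre \cite{F}, building on work of Soma, deduces discreteness of certain representations in ${\rm PSL}_2(\mathbb C)$ from the closeness of volume classes.

\section{The Boundary Cocycle}\label{sec:cocycle}
In this section we translate the hypotheses into properties of a cocycle on the circle and state the results that we quote. Passing to the adjoint group, we may assume that $G=\mathbf G(\RR)^\circ$ for a real algebraic group $\mathbf G$. We view $\Gamma$ as a lattice in $\PU(1,1)$; its non-peripheral elements are the hyperbolic ones.

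\subsection{Norms}
By \cite{BM}, the space ${\rm H}^2_{\rm b}(\Gamma,\RR)$ is isometrically isomorphic to the space of alternating $\Gamma$-invariant $L^\infty$-cocycles on $(\partial\DD)^3$, compatibly with restriction to finite index subgroups. The class $\ksb$ corresponds to the cocycle equal to $1/2$ on positively oriented triples. Let $c$ correspond to $\rho^*(\kgb)$, and let $m$ and $M$ be the essential infimum and supremum of $c$ on positively oriented triples.

\begin{lemma}\label{lem:norm}
The representation $\rho$ is unbalanced if and only if $m+M\neq0$, and it is definite if and only if $m>0$.
\end{lemma}

\begin{proof}
Since the cocycles are alternating,
\[
\|\rho^*(\kgb)-t\ksb\|=\max(M-t/2,\;t/2-m).
\]
This equals $\max(M,-m)+|t|/2$ for all $t$ exactly when $M=-m$. It is less than $t/2$ exactly when $m>0$ and $t>M$.
\end{proof}

\subsection{The K\"ahler Quotient}\label{subsec:quotient}
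Let $L$ be the identity component of the group of real points of the Zariski closure of $\rho(\Gamma)$. Then $\Gamma_0:=\rho^{-1}(L)$ is a normal subgroup of finite index in $\Gamma$. Let $H$ be the quotient of $L$ by its K\"ahler radical, the largest normal subgroup on which $\kgb$ vanishes. By \cite[\S\S~5--6]{BBHIW}, $H=H_1\times\dots\times H_n$ is a product of adjoint simple groups of Hermitian type, and $\kgb|_L$ is the pullback of a class
\begin{equation}\label{eq:nu}
\sum_{j=1}^n\nu_j\,\kappa^{\rm b}_{H_j},\qquad\nu_j\neq0.
\end{equation}
We choose the complex structures so that all $\nu_j>0$. The induced homomorphism $\rho_H:\Gamma_0\to H$ has Zariski dense image. If $H$ is trivial, then $c=0$ and $\rho$ satisfies the hypothesis of none of our theorems, so we exclude this case.

\subsection{The Shilov Boundary}\label{subsec:shilov}
Let $\cs=\cs_1\times\dots\times\cs_n=H/Q$ be the Shilov boundary of $H$. The map $hQ\mapsto\Ad(h)\mathfrak q$ embeds it in the projective space of $V:=\bigwedge^{\dim\mathfrak q}\mathfrak h$, from which it inherits a Zariski topology and an angular metric. Transversality is an open symmetric relation on $\cs$, and the points not transverse to a given one form a proper Zariski closed subset. Finitely many such subsets do not cover $\cs$.

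We use the following known facts.
\begin{enumerate}
\item[(a)] The generalized Maslov cocycle $\beta_j$ on $\cs_j^3$ is bounded, alternating, $H_j$-invariant, and continuous on pairwise transverse triples. If $H_j$ is of tube type and has rank $r_j$, its values on these triples lie in $\{-\frac{r_j}2,-\frac{r_j}2+1,\dots,\frac{r_j}2\}$ \cite{CO,C}. We set $\beta:=\sum_j\nu_j\beta_j$, a cocycle on $\cs^3$.
\item[(b)] There is a $\rho_H$-equivariant measurable map $\varphi:\partial\DD\to\cs$, and $c(x,y,z)=\beta(\varphi(x),\varphi(y),\varphi(z))$ almost everywhere; see \cite{BI}, \cite[\S~4]{BIW07} and \cite[\S~7]{BBHIW}.
\item[(c)] There is a smallest non-empty closed $\rho_H(\Gamma_0)$-invariant subset $\Lambda\subset\cs$, the \emph{limit set} \cite{Be}.
\item[(d)] The Zariski closure of a subsemigroup of $H$ is a group. Every Zariski dense subsemigroup contains an element $g$ for which there are $\xi^\pm\in\cs$ such that $g^k\xi\to\xi^+$ whenever $\xi$ is transverse to $\xi^-$ \cite[Chapter~6]{BQ}.
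\end{enumerate}

\begin{lemma}\label{lem:eigen}
There is $C>0$ such that, for all $\gamma\in\Gamma_0$, every eigenvalue $\mu$ of $\rho_H(\gamma)$ on $V$ satisfies $\big|\log|\mu|\big|\leq C\,\ell(\rho(\gamma))$.
\end{lemma}

\begin{proof}
For $g\in G$ and a base point $o\in\mathcal X$ we have $\log\|\Ad(g^{\pm k})\|\leq C'd(o,g^ko)$, and $\lim_k d(o,g^ko)/k\leq\ell(g)$. This bounds the eigenvalues of $\Ad(g)$. Since $\mathfrak h$ is an $L$-subquotient of $\mathfrak g$, the number $\mu$ is a product of $\dim\mathfrak q$ eigenvalues of $\Ad(\rho(\gamma))$.
\end{proof}

\section{The Essential Graph and Discreteness}\label{sec:graph}
In this section we establish two properties of the essential graph of $\varphi$ and deduce Theorem~\ref{thm:discrete}.

The \emph{essential graph} $Z\subset\partial\DD\times\cs$ is the support of the image of Lebesgue measure under $x\mapsto(x,\varphi(x))$. It is closed and $\Gamma_0$-invariant, and it contains $(x,\varphi(x))$ for almost every $x$.

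\begin{lemma}\label{lem:range}
Let $(x_i,\xi_i)\in Z$ for $i=1,2,3$. If $(x_1,x_2,x_3)$ is positively oriented and the $\xi_i$ are pairwise transverse, then $m\leq\beta(\xi_1,\xi_2,\xi_3)\leq M$.
\end{lemma}

\begin{proof}
Given $\delta>0$, choose neighborhoods $I_i\times U_i$ of $(x_i,\xi_i)$ such that the triples in $I_1\times I_2\times I_3$ are positively oriented and $\beta$ varies by less than $\delta$ on $U_1\times U_2\times U_3$. Each set $I_i\cap\varphi^{-1}(U_i)$ has positive measure. By (b), on the product of these sets $c$ is almost everywhere within $\delta$ of $\beta(\xi_1,\xi_2,\xi_3)$.
\end{proof}

\begin{lemma}\label{lem:dense}
Let $Y\subset\partial\DD\times\cs$ be non-empty, closed and $\Gamma_0$-invariant. Given a non-empty open interval $I\subset\partial\DD$ and a finite set $F\subset\cs$, there is $(x,\xi)\in Y$ with $x\in I$ and $\xi$ transverse to all points of $F$.
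\end{lemma}

\begin{proof}
We consider only non-empty open intervals that are not dense in $\partial\DD$. For such an $I$, let $W(I)$ be the Zariski closure of
\[
\{\xi:\ (x,\xi)\in Y\text{ for some }x\in I\}.
\]
It suffices to show that $W(I)=\cs$. The set $W(I)$ is non-empty, because $\Gamma_0$ acts minimally on $\partial\DD$ and so $Y$ projects onto $\partial\DD$. It increases with $I$, and $W(\gamma I)=\rho_H(\gamma)W(I)$.

By Noetherianity there is $I_0$ with $W(I_0)$ minimal, so that $W(J)=W(I_0)$ for all $J\subset I_0$. Every interval $I$ can be moved into $I_0$ by an element of the lattice $\Gamma_0$. Hence $W(J)=W(I)$ whenever $J\subset I$. Overlapping intervals therefore give the same set, and $W(I)$ does not depend on $I$. It is then invariant under $\rho_H(\Gamma_0)$, hence under $H$, which is transitive on $\cs$.
\end{proof}

In particular $Z$ contains two points with transverse second coordinates, so $\varphi(x)$ and $\varphi(y)$ are transverse for a set of pairs of positive measure. As $\Gamma_0$ is ergodic on $(\partial\DD)^2$, they are transverse for almost all pairs.

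\begin{prop}\label{prop:discrete}
If $m+M\neq0$, then $\rho_H$ is injective with discrete image.
\end{prop}

\begin{proof}
Suppose the conclusion fails. Since $\Gamma_0$ is torsion free, there is a sequence of distinct $\gamma_k\in\Gamma_0$ with $\rho_H(\gamma_k)\to e$. After passing to a subsequence, there are $p,q\in\partial\DD$ with $\gamma_kx\to q$ for all $x\neq p$. For almost every $x$, the points $(\gamma_kx,\rho_H(\gamma_k)\varphi(x))$ lie in $Z$ and converge to $(q,\varphi(x))$. Thus $\{q\}\times P\subset Z$, where $P\subset\cs$ is the essential image of $\varphi$. The set of points $q$ with this property is closed and invariant, so $\partial\DD\times P\subset Z$.

For almost every positively oriented triple $(x,y,z)$, the points
\[
(x,\varphi(y)),\qquad(y,\varphi(x)),\qquad(z,\varphi(z))
\]
therefore satisfy the hypotheses of Lemma~\ref{lem:range}. As $\beta$ is alternating, we get $m\leq-c(x,y,z)\leq M$. Hence $M\leq-m$ and $m\geq-M$, that is, $m+M=0$.
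\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:discrete}]
By Lemma~\ref{lem:norm} and Proposition~\ref{prop:discrete}, $\rho_H$ is injective with discrete image, and hence so is $\rho|_{\Gamma_0}$. The subgroup $\Gamma_0$ has finite index and contains $\ker\rho$, so the same holds for $\rho$.
\end{proof}

\section{Structure of Definite Representations}\label{sec:definite}
This section contains the proof of Theorem~\ref{thm:definite}. We first construct $\pi$, and then derive the other two assertions from its continuity. Throughout, $\rho$ is definite, so that $m>0$.

\subsection{The Map to the Circle}

\begin{prop}\label{prop:pi}
There is a unique continuous $\Gamma_0$-equivariant map $\pi:\Lambda\to\partial\DD$, and it is onto.
\end{prop}

\begin{proof}
Suppose that $(p,\xi),(q,\xi)\in Z$ with $p\neq q$. Applying Lemma~\ref{lem:dense} twice, we find $(z,\eta),(w,\zeta)\in Z$ such that $p,z,q,w$ are in positive cyclic order and $\xi,\eta,\zeta$ are pairwise transverse. Both $(p,z,w)$ and $(q,w,z)$ are positively oriented, so Lemma~\ref{lem:range} gives
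\[
0=\beta(\xi,\eta,\zeta)+\beta(\xi,\zeta,\eta)\geq2m>0,
\]
a contradiction.

The compact set $Z$ is thus the graph of a map from its projection in $\cs$ to $\partial\DD$. This map is continuous and equivariant, and its domain contains $\Lambda$ by (c). Let $\pi$ be its restriction to $\Lambda$. It is onto because $\Gamma_0$ is minimal on $\partial\DD$.

Let $\pi'$ be a second such map and let $\xi\in\Lambda$. Choose a hyperbolic $\gamma\in\Gamma_0$ fixing neither $\pi(\xi)$ nor $\pi'(\xi)$. Then $\pi$ and $\pi'$ agree at any accumulation point of $(\rho_H(\gamma)^k\xi)_{k\geq1}$. The set where they agree is non-empty, closed and invariant, so it equals $\Lambda$.
\end{proof}

\subsection{Translation Lengths}
A hyperbolic element of $\Gamma_0$ sends a suitable point of the circle to two distant points at times $k$ and $-k$, for every $k\geq1$. The next lemma shows that a linear map with almost unimodular spectrum cannot do this. It is a qualitative relative of the classical fact that rational functions of bounded degree cannot follow the sign function over arbitrarily many scales, cf.\ \cite{N}.

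\begin{lemma}\label{lem:times}
Let $V$ be a Euclidean space of dimension $d$ and let $\theta>0$. There is $\delta>0$ with the following property. If all eigenvalues $\mu$ of $g\in{\rm GL}(V)$ satisfy $\big|\log|\mu|\big|\leq\delta$, then for every line $\xi\subset V$ there is $k\geq1$ with $\angle(g^k\xi,g^{-k}\xi)<\theta$.
\end{lemma}

\begin{proof}
We first show that there is $\delta_1>0$ such that the conclusion holds whenever all eigenvalues of $g$ are within $\delta_1$ of $1$. Otherwise there are $g_i\in{\rm GL}(V)$ whose eigenvalues tend to $1$, and vectors $v_i\neq0$, such that the lines spanned by $u_i(k):=g_i^kv_i$ and by $u_i(-k)$ make an angle at least $\theta$ for all $k\geq1$. Rescale $v_i$ so that
\[
\max_{0\leq k<d}\|u_i(k)\|=1.
\]
By the Cayley--Hamilton theorem, $u_i:\ZZ\to V$ satisfies the linear recurrence given by the characteristic polynomial of $g_i$. These polynomials converge to $(X-1)^d$, whose extreme coefficients are $\pm1$. The recurrences can thus be solved in both directions with convergent coefficients, and a subsequence of $(u_i)$ converges pointwise on $\ZZ$.

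The limit $u$ is not identically zero and its $d$-th difference vanishes. So $u$ is a polynomial, say $u(k)=k^aw+O(|k|^{a-1})$ with $w\neq0$. For a fixed large $k$, the vectors $u(k)$ and $u(-k)$ are non-zero and span lines at an angle less than $\theta$. The same is then true of $u_i(\pm k)$ for large $i$, a contradiction.

By Dirichlet's theorem there is $N=N(d,\delta_1)$ such that any $d$ complex numbers of modulus one have their $q$-th powers within $\delta_1/2$ of $1$ for some common $q$ with $1\leq q\leq N$. Choose $\delta$ with $e^{N\delta}-1<\delta_1/2$. If $g$ is as in the statement, the first step applies to some $g^q$, which proves the lemma.
\end{proof}

\begin{prop}\label{prop:length}
The numbers $\ell(\rho(\gamma))$, for $\gamma\in\Gamma$ hyperbolic, are bounded away from zero.
\end{prop}

\begin{proof}
If $N=[\Gamma:\Gamma_0]$, then $\gamma^N\in\Gamma_0$ and $\ell(\rho(\gamma^N))\leq N\ell(\rho(\gamma))$. So we may assume that $\gamma\in\Gamma_0$.

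All closed geodesics of $\Gamma_0\backslash\DD$ meet a fixed compact set and have length at least some $l_0>0$. After conjugation in $\Gamma_0$ we can therefore write $\gamma=b\tau b^{-1}$, where $b$ lies in a fixed compact subset of $\PU(1,1)$ and $\tau$ is a translation of length at least $l_0$ along the diameter $(-1,1)$. For all $k\geq1$ we have $|\tau^k(i)-\tau^{-k}(i)|\geq2\tanh l_0$. Hence the point $x=b(i)$ satisfies
\[
|\gamma^kx-\gamma^{-k}x|\geq\eta\qquad\text{for all }k\geq1,
\]
with $\eta>0$ independent of $\gamma$.

Since $\pi$ is uniformly continuous, there is $\theta>0$ such that points of $\Lambda$ at an angle less than $\theta$ have images at distance less than $\eta$. Put $g=\rho_H(\gamma)$ and pick $\xi\in\pi^{-1}(x)$. Then $\angle(g^k\xi,g^{-k}\xi)\geq\theta$ for all $k\geq1$. Lemma~\ref{lem:times} gives an eigenvalue $\mu$ of $g$ on $V$ with $\big|\log|\mu|\big|>\delta$, and Lemma~\ref{lem:eigen} gives $\ell(\rho(\gamma))>\delta/C$.
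\end{proof}

\subsection{Mapping Classes}
We use the following description of a pseudo-Anosov map, see \cite{CB,HT}. Some power of it has a lift that fixes a regular point of the universal cover, together with the four half-leaves issuing from that point. The unstable and stable leaves $A$ and $B$ through the point are non-singular and have dense images in the surface. The extension of the lift to $\partial\DD$ has exactly four fixed points: the endpoints $a_1,a_2$ of $A$, which are attracting, and the endpoints of $B$, which are repelling. The two arcs cut out by the endpoints of $B$ are the basins of $a_1$ and $a_2$. An unstable leaf that crosses $B$ has one endpoint in each basin.

\begin{prop}\label{prop:mcg}
Every mapping class $f$ that fixes $\rho$ has a power which is a multitwist.
\end{prop}

\begin{proof}
If not, by the Nielsen--Thurston classification a power of $f$ preserves an essential subsurface $\Sigma'$ and is pseudo-Anosov on it. The class $\ksb$ restricts to $\kappa^{\rm b}_{\Sigma'}$, which also has norm $1/2$, and restriction does not increase norms. Hence $\rho|_{\pi_1(\Sigma')}$ is definite, and we may assume that $f$ is pseudo-Anosov on $\Sigma$.

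An element of $G$ that realizes the action of $f$ on $\rho$ normalizes $L$. So $f$ lifts to the finite cover corresponding to $\Gamma_0$, where it is again pseudo-Anosov. Take a lift of a power as described above. Let $\sigma$ be the automorphism of $\Gamma_0$ and $\bar\sigma$ the homeomorphism of $\partial\DD$ that it induces. Then $\rho\circ\sigma=g\rho g^{-1}$ on $\Gamma_0$ for some $g\in G$. Conjugation by $g$ preserves $L$ and $\kgb|_L$, so it induces an automorphism of $H$. Since ${\rm Out}(H)$ is finite, after taking a further power we have
\[
\rho_H\circ\sigma=h\rho_Hh^{-1}\qquad\text{for some }h\in H.
\]
By (c) we have $h\Lambda=\Lambda$, and by the uniqueness in Proposition~\ref{prop:pi} we have $\pi\circ h=\bar\sigma\circ\pi$. Thus $\pi$ is equivariant for the group $E<{\rm Homeo}(\partial\DD)\times H$ generated by $(\bar\sigma,h)$ and the pairs $(\gamma,\rho_H(\gamma))$, $\gamma\in\Gamma_0$.

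For $i=1,2$, choose a compact interval $U_i$ in the basin of $a_i$, containing $a_i$ in its interior, with $\bar\sigma(U_i)\subset U_i$. Let $S\subset E$ be the semigroup of elements that send one of $U_1,U_2$ into $U_1$ and the other into $U_2$. Let $\bar S$ be the Zariski closure of its image in $H$. By (d), $\bar S$ is a group, and it contains $h$. We claim that $\bar S=H$.

Call $\gamma\in\Gamma_0$ \emph{crossing} if $\gamma A$ crosses $B$. In that case $\gamma a_1$ and $\gamma a_2$ lie in different basins. So $\bar\sigma^{k'}\gamma\bar\sigma^k$ comes from an element of $S$ for suitable large $k$ and $k'$, and hence $\rho_H(\gamma)\in\bar S$.

It remains to see that the crossing elements generate $\Gamma_0$. The $\Gamma_0$-translates of $A$ are dense in the universal cover, and so are those of $B$. Every foliation rectangle therefore meets both families, and inside it each segment of one family crosses each segment of the other. These rectangles cover the set of regular points, which is connected. Hence for any $\gamma\in\Gamma_0$ there is a chain
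\[
\gamma_0A,\ \gamma_0'B,\ \gamma_1A,\ \dots,\ \gamma_{k-1}'B,\ \gamma_kA,\qquad\gamma_0=e,\quad\gamma_k=\gamma,
\]
in which consecutive leaves cross. The elements $(\gamma_i')^{-1}\gamma_i$ and $(\gamma_i')^{-1}\gamma_{i+1}$ are crossing, and $\gamma$ lies in the group they generate. This proves the claim.

By (d) there is $u\in S$ whose image in $H$ attracts to a point $\xi^+$ everything transverse to a point $\xi^-$. Lemma~\ref{lem:dense}, applied to the graph of $\pi$, gives $\xi_1,\xi_2\in\Lambda$ transverse to $\xi^-$ with $\pi(\xi_i)\in U_i$. Now $u^{2k}\xi_i\to\xi^+$, while $\pi(u^{2k}\xi_i)\in U_i$ for all $k$. By continuity $\pi(\xi^+)\in U_1\cap U_2=\emptyset$, which is absurd.
\end{proof}

Propositions~\ref{prop:pi}, \ref{prop:length} and~\ref{prop:mcg} prove Theorem~\ref{thm:definite}, and with it assertions (1) and (2) of Theorem~\ref{thm:main}.

\section{Integrality}\label{sec:integrality}
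In this section we show that the coefficients in \eqref{eq:nu} are integers and deduce the restriction in Theorem~\ref{thm:main}(3). For Zariski dense $\rho$ this restriction is implicit in the proof of \cite[Theorem~7.2]{BBHIW}; the denominator $\ell_G$ enters there through proper subgroups.

The metric of $\mathcal X$ has minimal holomorphic sectional curvature $-1$ on each irreducible factor. A maximal polydisk gives a homomorphism $\SU(1,1)^r\to G$, and on each factor $\kgb$ pulls back to the bounded K\"ahler class $\kappa_0$ of $\SU(1,1)$, of norm $1/2$ \cite[\S~2.1]{BIW10}. The following lemma is presumably known to experts.

\begin{lemma}\label{lem:integral}
For every continuous homomorphism $\sigma:\SU(1,1)\to G$ we have $\sigma^*(\kgb)=\nu\kappa_0$ with $\nu\in\ZZ$.
\end{lemma}

\begin{proof}
By additivity we may assume that $G$ is simple. Fix a Cartan decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak p$ and a Cartan subalgebra $\mathfrak t\subset\mathfrak k$. Let $\varpi\in i\mathfrak t$ be such that ${\rm ad}(i\varpi)$ is the complex structure on $\mathfrak p$. Then $\alpha(\varpi)\in\{0,\pm1\}$ for every root $\alpha$. With $B$ the Killing form, the K\"ahler form on $\mathfrak p$ is a constant multiple of $(X,Y)\mapsto B(i\varpi,[X,Y])$.

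Let $h_0={\rm diag}(1,-1)$. After conjugation, $d\sigma$ respects the Cartan decompositions \cite{M} and $d\sigma(h_0)\in i\mathfrak t$. The number $\nu$ is computed by pulling back the K\"ahler form to $\DD$. The bracket of an orthonormal basis of the non-compact part of $\mathfrak{su}(1,1)$ is a multiple of $ih_0$, so
\[
\nu=c_0\,B(\varpi,d\sigma(h_0))
\]
with $c_0$ independent of $\sigma$.

Let $\psi$ be a long root with $\psi(\varpi)=1$. It defines a factor of a maximal polydisk, so $c_0B(\varpi,\psi^\vee)=1$. For any root $\alpha$ it follows that
\[
c_0\,B(\varpi,\alpha^\vee)=\alpha(\varpi)\,\frac{(\psi,\psi)}{(\alpha,\alpha)}\in\ZZ.
\]
Finally, $d\sigma$ integrates to a homomorphism from ${\rm SL}_2(\mathbb C)$ to the simply connected group with Lie algebra $\mathfrak g_{\mathbb C}$. Since $\exp(2\pi ih_0)=e$, the vector $d\sigma(h_0)$ is an integral combination of coroots.
\end{proof}

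\begin{thm}\label{thm:integral}
Let $\rho$ be weakly maximal with $\lambda=\T(\rho)/|\chi(\Sigma)|\neq0$. Let $r_j$ be the rank of $H_j$ and put $s=\sum_j\nu_jr_j$. Then the $\nu_j$ and $\lambda$ are integers, and
\[
1\leq\lambda\leq s\leq r,\qquad\lambda\equiv s\pmod2.
\]
If $\lambda\geq r-1$, then $\rho_H$ is maximal.
\end{thm}

\begin{proof}
By the Levi decomposition, $\mathfrak h$ lifts to a subalgebra of the Lie algebra of $L$. Since $L$ is linear, every homomorphism $\mathfrak{su}(1,1)\to\mathfrak h$ thus yields a homomorphism $\SU(1,1)\to L$. For a factor of a maximal polydisk of $H_j$, the pullback of $\kgb$ is $\nu_j\kappa_0$, so $\nu_j\in\ZZ$ by Lemma~\ref{lem:integral}. For the diagonal of a maximal polydisk of $H$, the pullback is $s\kappa_0$. Pullback does not increase norms, so $s\leq r$.

By \cite[Theorem~7.2]{BBHIW}, every $H_j$ is of tube type. For almost every positively oriented triple, (a) and (b) give
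\[
\lambda=\sum_j\nu_j\cdot2\beta_j(\varphi_j(x),\varphi_j(y),\varphi_j(z)),
\]
where $2\beta_j$ is an integer, at most $r_j$ and congruent to $r_j$ modulo $2$. This proves the inequalities and the congruence.

If $\lambda\geq r-1$, they force $\lambda=s$. Then $2\beta_j=r_j$ on almost all of these triples, for every $j$, so $\rho_H$ is maximal.
\end{proof}

\begin{rem}\label{rem:large}
Let $\Sigma$ be closed, $\lambda>0$ and $\lambda\geq r-1$; the last condition is automatic when $r\leq2$. Then $\rho_H$ is well-displacing by \cite{HS}. The eigenvalue comparison in Lemma~\ref{lem:eigen} shows that $\ell(\rho(\gamma))$ is bounded below by a positive multiple of the hyperbolic length of $\gamma$.
\end{rem}

\section{Examples}

\subsection{The Values of the Toledo Invariant}\label{subsec:values}
Let $\rho_h:\Gamma\to\SU(1,1)$ be a lift of the hyperbolization and let $0\leq k\leq r$. Map $\Gamma$ to a maximal polydisk $\SU(1,1)^r\to G$ by $\rho_h$ on $k$ factors and trivially on the others. The resulting representation $\rho_k$ satisfies $\rho_k^*(\kgb)=k\ksb$. This completes the proof of Theorem~\ref{thm:main}.

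Suppose that $\Sigma$ is closed and $G$ is simple of tube type. A Shilov-Anosov representation has a continuous transverse boundary map. By (a), its cocycle is constant on positively oriented triples and $\T/|\chi(\Sigma)|\equiv r\pmod2$. As $\T$ is locally constant, the weakly maximal representation $\rho_{r-1}$ is not a limit of Shilov-Anosov representations. The inclusion in \cite[Corollary~8.5]{BBHIW} is therefore strict.

\subsection{Definite Representations That Are Not Weakly Maximal}\label{subsec:su23}
Let $\Sigma$ be closed and $G=\SU(2,3)$. Consider the direct sum
\[
\rho_0:\Gamma\to\SU(1,1)\times{\rm SO}_0(1,2)<G
\]
of $\rho_h$ and its adjoint representation. The K\"ahler class vanishes on the second factor, so $\rho_0^*(\kgb)=\ksb$ for a suitable choice of complex structure. The underlying representation of $\SU(1,1)$ has weights $\pm2,\pm1,0$. Hence $\rho_0$ is Anosov with respect to the stabilizer of an isotropic plane, that is, Shilov-Anosov.

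Nearby representations are Shilov-Anosov as well, and their boundary maps vary continuously \cite{GW}. Since $\Gamma$ is cocompact on distinct triples, their cocycles are uniformly close to $1/2$ on positively oriented triples. So a whole neighborhood of $\rho_0$ consists of definite representations with $\T=|\chi(\Sigma)|$.

The representation $\rho_0$ is not maximal. If the genus is at least $2(\dim G)^2$, it is therefore a limit of Zariski dense representations, by a theorem of Kim and Pansu \cite[Theorem~1]{KP}. Those close to $\rho_0$ are definite. They are not weakly maximal, by \cite[Theorem~1.6]{BBHIW}, because $\SU(2,3)$ is not of tube type.

\end{document}
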